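\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remk}[thm]{Remark}

\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tup}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title[Maltsev Conditions for Varieties of Logic]{On Maltsev Conditions for Varieties of Logic}
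\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nontrivial strong Maltsev condition fails in some finitely generated variety of logic. This strengthens a theorem of Moraschini and Raftery about congruence equations. More generally, a strong Maltsev condition that fails in a variety defined by linear identities, or by regular ones, still fails in some variety of logic expanding it. In contrast, for each $k$, one nontrivial strong Maltsev condition holds in all varieties of logic with at most $k$ equivalence formulas.
\end{abstract}

\maketitle

\section{Varieties of Logic}

Throughout, signatures have no nullary symbols (constants are treated as constant unary operations), and $\Set$ is the variety with the empty signature. The varieties that algebraize sentential logics, in the sense of \cite{BP89}, have the following description, which we adopt from \cite{MR19}.

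\begin{defn}
A variety $\K$ is a \emph{variety of logic} if there are a family $\btau=\{\tup{\de_i,\ep_i}:i\in I\}$ of pairs of unary terms and a family $\brho=\{\rho_j:j\in J\}$ of binary terms such that $\K$ satisfies
\begin{equation}\label{logic}
\big(\text{\large\&}_{i\in I,\,j\in J}\ \de_i(\rho_j(x,y))\approx\ep_i(\rho_j(x,y))\big)\Longleftrightarrow x\approx y.
\end{equation}
The members of $\btau$ and $\brho$ are called \emph{defining equations} and \emph{equivalence formulas}, respectively. If both families can be chosen finite, then $\K$ is a \emph{finitary} variety of logic.\qed
\end{defn}

\begin{defn}
An \emph{equational condition} is a set $\Sigma$ of identities in some signature. A variety or algebra \emph{satisfies} $\Sigma$ if the operation symbols of $\Sigma$ can be replaced by its terms so that all of the identities become valid in it. We call $\Sigma$ \emph{trivial} if $\Set$ satisfies it, \emph{idempotent} if it entails $f(x,\dots,x)\approx x$ for each of its symbols $f$, and a \emph{strong Maltsev condition} if it is finite.\qed
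\end{defn}

The \emph{matrix power} $\A^{[n]}$ of an algebra $\A$ has universe $A^n$. Its operations are all those whose co-ordinates are computed, by terms of $\A$, from the co-ordinates of the arguments. For a variety $\K$, the isomorphic copies of the algebras $\A^{[n]}$, $\A\in\K$, form a variety $\K^{[n]}$ that is categorically equivalent to $\K$ \cite{McK96}.

Moraschini and Raftery \cite{MR19} proved that $\K^{[2]}$ is always a variety of logic, with one defining equation and two equivalence formulas. They deduced that each nontrivial congruence equation in $\land,\lor,\circ$ fails in some finitary variety of logic. They also observed that the finitary varieties of logic form a Maltsev class, i.e., that they are characterized by a countable disjunction of strong Maltsev conditions. It remains to ask whether these varieties have \emph{any} nontrivial strong Maltsev condition in common. Matrix powers cannot supply a negative answer:

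\begin{exmp}\label{weak}
The condition $\Box(x\to y)\approx y\to x$ is nontrivial. It is satisfied by $\K^{[n]}$ for every variety $\K$ and every $n\geq 2$, as we see by setting
\[
p\to q=\tup{p_1,q_1,\dots,q_1}\quad\text{and}\quad\Box p=\tup{p_2,p_1,\dots,p_1}.
\]
It is also satisfied by every variety with a constant term, and so by Boolean algebras, Heyting algebras and residuated lattices.\qed
\end{exmp}

The answer is negative nonetheless (Theorem~\ref{nostrong}). We obtain it from a way of expanding a variety to a variety of logic which, unlike the passage to $\K^{[2]}$, creates no new conditions with fewer than a prescribed number of symbols (Theorem~\ref{main}). The answer changes if the number of equivalence formulas is bounded (Theorem~\ref{bounded}).

\section{Conservative Expansions}

\begin{defn}
Let $\K$ be a variety and $n$ a positive integer. Add to the signature of $\K$ a unary symbol $\Box$, binary symbols $\to_0,\dots,\to_n$ and ternary symbols $u_0,\dots,u_n$, and abbreviate $u_n(x,y,\Box(x\to_ny))$ as $x*y$. The variety $\K_n$ is axiomatized by the identities of $\K$, together with
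\begin{align}
\Box\Box x&\approx x,\label{L1}\\
\Box(x\to_ix)&\approx x\to_ix&&(0\leq i\leq n),\label{L2}\\
u_0(x,y,x\to_0y)&\approx x,\label{L3}\\
u_{i-1}(x,y,\Box(x\to_{i-1}y))&\approx u_i(x,y,x\to_iy)&&(1\leq i\leq n),\label{L4}\\
\Box(x*y)*\Box y&\approx\Box y.\label{L5}
\end{align}
\end{defn}

\begin{lem}\label{islogic}
Every subvariety of $\K_n$ is a finitary variety of logic, with the defining equation $\tup{x,\Box x}$ and the $2n+2$ equivalence formulas $x\to_iy$ and $\Box x\to_i\Box y$ \textup{(}$0\leq i\leq n$\textup{)}.
\end{lem}

\begin{proof}
The right-to-left implication in (\ref{logic}) follows from (\ref{L2}). Conversely, let $a,b$ belong to a member of $\K_n$, where $\Box$ fixes $a\to_ib$ and $\Box a\to_i\Box b$ for all $i$. By (\ref{L3}) and (\ref{L4}),
\[
a=u_0(a,b,a\to_0b)=u_0(a,b,\Box(a\to_0b))=u_1(a,b,a\to_1b)=\dots=a*b.
\]
In the same way, $\Box a=\Box a*\Box b$. Thus $\Box a=\Box(a*b)*\Box b=\Box b$, by (\ref{L5}), whence $a=b$, by (\ref{L1}).
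\end{proof}

An identity is \emph{linear} if each side has at most one occurrence of an operation symbol. It is \emph{regular} if the same variables occur on both sides. A variety is \emph{linear} [resp.\ \emph{regular}] if it can be axiomatized by linear [resp.\ regular] identities. Each of these notions has a standard feature that we shall need.

First, given an algebra $\A$ and any function $r\colon A\to A$ with $r\circ r=r$, let $\A_r$ be the algebra on $r[A]$ whose basic operations are the restrictions of the maps $r\circ f^{\A}$. If a term $t$ has at most one occurrence of an operation symbol, then $t^{\A_r}$ is the restriction of $r\circ t^{\A}$. Therefore, \emph{$\A_r$ satisfies every linear identity valid in $\A$} (cf.\ \cite{BOP18}).

Secondly, let $\mathbf{2}$ be the algebra on $\{0,1\}$ in which each basic operation returns the minimum of its arguments. A term then returns the minimum of the variables occurring in it, so \emph{$\mathbf{2}$ belongs to every regular variety} (cf.\ \cite{Plo67}).

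\begin{defn}\label{construction}
A \emph{marking} for $\K$ and $n$ is a tuple $\mk=\tup{\T,o,\bar c,j}$, where $\T\in\K$, $o\in T$, $\bar c=\tup{c_1,\dots,c_n}\in T^n$, $1\leq j\leq n$ and $c_j\neq o$. Given also $\C\in\K$, let $\bP=\T\times\T\times\C\times\C$. For $p=\tup{p_1,p_2,p_3,p_4}\in P$, define
\[
r(p)=\begin{cases}\tup{o,o,p_3,p_3}&\text{if }p_1=p_2=o,\\ p&\text{otherwise.}\end{cases}
\]
The algebra $\B=\B(\mk,\C)$ is the expansion of $\bP_r$ by the operations
\begin{align*}
\Box p&=\tup{p_2,p_1,p_4,p_3},\\
p\to_0q&=\tup{p_1,q_1,p_3,p_3},\\
p\to_iq&=r\tup{c_i,c_i,p_3,q_3}&&(1\leq i\leq n),\\
u_0(p,q,z)&=r\tup{z_1,p_2,p_3,p_4},\\
u_i(p,q,z)&=r\tup{q_1,p_2,p_3,p_4}&&(1\leq i<j),\\
u_j(p,q,z)&=r\tup{q_1,p_2,z_3,p_4},\\
u_i(p,q,z)&=r\tup{q_1,p_2,q_3,p_4}&&(j<i\leq n).
\end{align*}
All of these take their values in $B=r[P]$. For $a\in C$, we write $\hat a$ for the element $\tup{o,o,a,a}$ of $B$.\qed
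\end{defn}

Informally, $\B$ is the product of the matrix squares of $\T$ and $\C$, as used in \cite{MR19}, except that the fourth co-ordinate is erased whenever the first two are equal to $o$.

\begin{lem}\label{member}
$\B(\mk,\C)\in\K_n$ if $\K$ is linear, and also if $\K$ is regular, $\T=\mathbf{2}$ and $o=0$.
\end{lem}

\begin{proof}
In the linear case, $\bP_r\in\K$, because $\bP\in\K$. In the regular case, we claim that $r$ is a homomorphism from $\bP$ onto $\bP_r$, whence again $\bP_r\in\K$. Let $f$ be a basic operation of $\bP$ and $p^1,\dots,p^k\in P$. We need $f(p^1,\dots,p^k)$ and $f(r(p^1),\dots,r(p^k))$ to have the same image under $r$. This is clear if $r$ fixes every $p^i$. Otherwise, some $p^i$ begins with $0,0$, hence so do both values of $f$. They also agree in the third co-ordinate, and the claim follows.

Identities (\ref{L1})--(\ref{L3}) are immediate from the definitions. For (\ref{L4}), let $p,q\in B$, and put
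\[
p'=r\tup{q_1,p_2,p_3,p_4}\quad\text{and}\quad p''=r\tup{q_1,p_2,q_3,p_4}.
\]
Then $u_0(p,q,\Box(p\to_0q))=p'$. For any $z$, we have $u_i(p,q,z)=p'$ if $1\leq i<j$, and $u_i(p,q,z)=p''$ if $i>j$. Since $c_j\neq o$, we have $p\to_jq=\tup{c_j,c_j,p_3,q_3}$, so
\[
u_j(p,q,p\to_jq)=p'\quad\text{and}\quad u_j(p,q,\Box(p\to_jq))=p''.
\]
This proves (\ref{L4}), and it shows that $p*q=r\tup{q_1,p_2,q_3,p_4}$. As $r$ never alters the first three co-ordinates, the second and fourth co-ordinates of $\Box(p*q)$ are $q_1$ and $q_3$. Consequently,
$\Box(p*q)*\Box q=r\tup{q_2,q_1,q_4,q_3}=\Box q$, which is (\ref{L5}).
\end{proof}

\begin{lem}\label{transfer}
With each term $f$ of $\K_n$, one can associate terms $f',f''$ of $\K$, in the variables $x,y_1,\dots,y_n$, so that the following holds for every marking $\mk=\tup{\T,o,\bar c,j}$ and every $\C\in\K$.

If $\B(\mk,\C)$ satisfies a condition $\Sigma$ by means of terms $f_1,\dots,f_m$, and if $f_i'(o,\bar c)=f_i''(o,\bar c)=o$ in $\T$ for $i=1,\dots,m$, then $\C$ satisfies $\Sigma$.
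\end{lem}

\begin{proof}
We define $f'$ and $f''$ recursively, independently of $\mk$ and $\C$, so as to ensure this: if $f$ is $k$-ary then, for any $\mk$ and $\C$, there are $k$-ary terms $g,h$ of $\K$ with
\begin{equation}\label{form}
f^{\B}(\hat a_1,\dots,\hat a_k)=\tup{f'(o,\bar c),\,f''(o,\bar c),\,g(\bar a),\,h(\bar a)}\ \text{ for all }\bar a\in C^k.
\end{equation}
If $f$ is the variable $x_i$, take $f'=f''=x$ and $g=h=x_i$.

For the inductive step, note that each basic operation of $\B$ has the form $r\circ\sigma$, where $\sigma$ has two properties. Its first two co-ordinates are computed from $\bar c$ and the first two co-ordinates of the arguments, by terms of $\K$ that depend only on the operation symbol (and not on $j$). Its last two co-ordinates are computed from the last two co-ordinates of the arguments, by terms of $\K$. Applying $\sigma$ to arguments of the form (\ref{form}) therefore produces a value of that form, and determines $f'$ and $f''$. Then $r$ either leaves this value alone or replaces $h$ by $g$. Which of the two happens depends only on $f'(o,\bar c)$ and $f''(o,\bar c)$, and not on $\bar a$. This completes the induction.

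Under the hypotheses of the lemma, let $g_i$ and $h_i$ correspond to $f_i$, as in (\ref{form}). The value in (\ref{form}) lies in $B$ and begins with $o,o$, so $h_i(\bar a)=g_i(\bar a)$. Thus, $a\mapsto\hat a$ embeds $\tup{C;g_1,\dots,g_m}$ into $\tup{B;f_1,\dots,f_m}$. The identities of $\Sigma$ are valid in the latter algebra, hence also in the former.
\end{proof}

We now need a marking at which a given short list of terms takes the value $o$. In the linear case, we find one by an argument modelled on Nielsen reduction in free groups.

\begin{lem}\label{nielsen}
Let $\K$ be a nontrivial linear variety, and let $t_1,\dots,t_l$ be terms of $\K$ in $x,y_1,\dots,y_n$, where $l<n$. Then there is a marking $\tup{\T,o,\bar c,j}$ such that $t_i(o,\bar c)=o$ in $\T$ for $i=1,\dots,l$.
\end{lem}

\begin{proof}
Let $\F$ be the free algebra in $\K$ on $x,y_1,\dots,y_n$, and let $\theta$ be its congruence generated by the pairs $\tup{x,t_i}$. The \emph{weight} of a term is the number of occurrences in it of operation symbols and of variables other than $x$. Choose terms $s_1,\dots,s_l$ of least total weight such that the pairs $\tup{x,s_i}$ generate $\theta$. Let $Z$ consist of the values of $s_1,\dots,s_l$ in $\F$, with $x$ excluded.

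We claim that no proper subterm of any $s_i$ has its value in $Z$. Suppose that a proper subterm $s$ of $s_i$ has the same value as $s_h$, and that this value is not $x$. If $h=i$, we can replace $s_i$ by $s$. If $h\neq i$, we can replace an occurrence of $s$ in $s_i$ by $x$, because the old and new terms are congruent modulo the congruence generated by $\tup{x,s_h}$. In both cases, $\theta$ is unchanged and the total weight drops. This contradiction proves the claim.

Let $e\colon F\to F$ send the elements of $Z$ to $x$ and fix all others. Then $\T=\F_e$ belongs to $\K$. Put $o=x$ and $c_i=e(y_i)$, and let $\varphi\colon\F\to\T$ be the homomorphism that sends $x$ to $o$ and each $y_i$ to $c_i$. By the claim and induction on subterms, $\varphi$ fixes the value of every proper subterm of $s_i$. Hence $\varphi(s_i)=e(s_i)=o$ for all $i$. It follows that $\theta\subseteq\ker\varphi$, so $t_i(o,\bar c)=\varphi(t_i)=o$ for all $i$.

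Finally, $x,y_1,\dots,y_n$ are distinct in $\F$, while $|Z|\leq l<n$. So $y_j\notin Z$ for some $j$, and then $c_j=y_j\neq o$.
\end{proof}

These lemmas combine to give our principal result.

\begin{thm}\label{main}
Let $\K$ be a linear or a regular variety, and let $m,n$ be positive integers with $n>2m$. Then $\K$ and the finitary variety of logic $\K_n$ satisfy exactly the same equational conditions with at most $m$ operation symbols.

If $\K$ is regular and is generated by a finite algebra $\C$, then the same is true of a subvariety of $\K_n$ generated by $n$ algebras, each with $3|C|^2+|C|$ elements.
\end{thm}

\begin{proof}
Every condition satisfied by $\K$ is satisfied by all subvarieties of $\K_n$. For the converse, we may assume that $\K$ is nontrivial. Let $\C$ generate $\K$, and let $\Sigma$ have at most $m$ symbols.

Suppose that $\K$ is linear, and that $\K_n$ satisfies $\Sigma$ by means of terms $f_1,\dots,f_m$. Lemma~\ref{nielsen} supplies a marking $\mk$ at which the $2m$ terms $f_i',f_i''$ all take the value $o$. By Lemma~\ref{member}, $\B(\mk,\C)\in\K_n$. By Lemma~\ref{transfer}, $\C$ satisfies $\Sigma$, hence so does $\K$.

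Now suppose that $\K$ is regular. For $1\leq j\leq n$, let $\mk_j=\tup{\mathbf{2},0,\bar c^{\,j},j}$, where $\bar c^{\,j}$ has $1$ in its $j$-th place and $0$ elsewhere. By Lemma~\ref{member}, the algebras $\B(\mk_j,\C)$ generate a subvariety $\M$ of $\K_n$, and each has $3|C|^2+|C|$ elements. It suffices to treat the case where $\M$ satisfies $\Sigma$, say by means of $f_1,\dots,f_m$. A term $t(x,y_1,\dots,y_n)$ of $\K$ has $t(0,\bar c^{\,j})=1$ in $\mathbf{2}$ only if $y_j$ is the sole variable occurring in it, and so for at most one $j$. As $n>2m$, there is a $j$ for which all of the terms $f_i',f_i''$ take the value $0$. Once again, Lemma~\ref{transfer} shows that $\K$ satisfies $\Sigma$.
\end{proof}

\begin{cor}
Let $\mathcal{P}$ be congruence permutability, distributivity or modularity, or arithmeticity. A strong Maltsev condition that holds in all finitary varieties of logic with property $\mathcal{P}$ holds in all varieties with property $\mathcal{P}$.
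\end{cor}

\begin{proof}
Suppose that $\Sigma$ fails in a variety with $\mathcal{P}$. By the classical theorems of Maltsev, J\'onsson, Day and Pixley, that variety satisfies a finite linear condition which implies $\mathcal{P}$. The variety $\K$ axiomatized by this condition also fails to satisfy $\Sigma$. For large $n$, therefore, $\K_n$ has $\mathcal{P}$ and does not satisfy $\Sigma$.
\end{proof}

For arbitrary varieties, we obtain the following companion to the category equivalence of \cite{MR19}.

\begin{thm}\label{all}
For every variety $\K$ and positive integer $m$, there is a finitary variety of logic $\M$ such that
\begin{enumerate}
\item $\K$ is categorically equivalent to a subvariety of $\M$,
\item every linear condition satisfied by $\K$ is satisfied by $\M$, and
\item every equational condition with at most $m$ operation symbols that is satisfied by $\M$ is satisfied by $\K$.
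\end{enumerate}
\end{thm}

\begin{proof}
Up to term equivalence, we may assume that each term operation of $\K$ is a basic operation. Let $\mathsf{L}$ be the variety axiomatized by the linear identities valid in $\K$, and let $\M=\mathsf{L}_{2m+1}$. Then (ii) is clear. Since $\K\subseteq\mathsf{L}$, Theorem~\ref{main} gives (iii).

For (i), expand the direct square of each $\A\in\K$ by
\begin{gather*}
\Box p=\tup{p_2,p_1},\qquad p\to_iq=\tup{p_1,q_1}\quad(i\geq0),\\
u_0(p,q,z)=\tup{z_1,p_2},\qquad u_i(p,q,z)=\tup{q_1,p_2}\quad(i\geq1).
\end{gather*}
Here $p*q=\tup{q_1,p_2}$, and (\ref{L1})--(\ref{L5}) hold, so the expansion lies in $\M$. Its operations belong to $\A^{[2]}$, and they generate all operations of $\A^{[2]}$. Indeed, $p\to_0p=\tup{p_1,p_1}$ and $\Box p\to_0\Box p=\tup{p_2,p_2}$, the terms of $\A$ act on such diagonal pairs, and $\tup{a,a}\to_0\tup{b,b}=\tup{a,b}$. The isomorphic copies of these expansions thus form a subvariety of $\M$ that is term equivalent to $\K^{[2]}$.
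\end{proof}

\section{Strong Maltsev Conditions}

The variety $\Set$ is regular and is generated by a two-element set. So Theorem~\ref{main} and Lemma~\ref{islogic}, with $n=2m+1$, answer the question of Section~1.

\begin{thm}\label{nostrong}
Every nontrivial strong Maltsev condition fails in some finitary variety of logic.

In fact, for each positive integer $m$, there is a variety of logic that satisfies no nontrivial equational condition with at most $m$ operation symbols. It has a finite signature, one defining equation and $4m+4$ equivalence formulas, and it is generated by $2m+1$ algebras with $14$ elements each.
\end{thm}

\begin{cor}
In the lattice of interpretability types of varieties \textup{\cite{GT84}}, the meet of the finitary varieties of logic is the least element. These varieties do not form a strong Maltsev class.
\end{cor}

\begin{proof}
If all finitary varieties of logic satisfy an equational condition $\Sigma$, then each finite subset of $\Sigma$ is trivial. A symbol can be interpreted as a projection in only finitely many ways, so $\Sigma$ is trivial, by compactness. This proves the first statement. The second follows, because $\Set$ is not a variety of logic: in it, the left side of (\ref{logic}) is always true.
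\end{proof}

The word `strong' cannot be dropped from Theorem~\ref{nostrong}, since the finitary varieties of logic themselves form a Maltsev class that excludes $\Set$.

To see that Theorem~\ref{nostrong} contains the theorem of \cite{MR19} on congruence equations, we must settle a point that was left undecided at the end of that paper. A \emph{congruence equation} is an equation in $\land,\lor,\circ$ whose variables range over congruences. The symbols denote intersection, the congruence generated by the union, and relational product. The equation is \emph{nontrivial} if it fails in some algebra. The next proof is an application of the method of Pixley and Wille \cite{Pix72,Wil70}.

\begin{lem}\label{pw}
A variety $\K$ that satisfies a nontrivial congruence equation satisfies a nontrivial idempotent strong Maltsev condition.
\end{lem}

\begin{proof}
At congruences, every term $p$ in $\land,\lor,\circ$ evaluates to a reflexive compatible relation. The equivalence relation generated by two such relations is a congruence, so $\lor$ can be computed without reference to the operations. By induction on $p$, there is therefore a family of finite connected graphs, each with two distinguished vertices and with edges labelled by variables, having the following property. In any algebra, $\tup{a,b}\in p(\theta_1,\dots,\theta_k)$ iff one of these graphs can be mapped into the algebra so that the distinguished vertices go to $a$ and $b$, and each edge labelled by the $i$-th variable goes to a pair in $\theta_i$. We call such a map a \emph{witness}.

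Let $\K$ satisfy $p\approx q$, while $\tup{a,b}\in p(\bar\theta)\setminus q(\bar\theta)$ in some algebra $\A$. Let $X\subseteq A$ be the finite image of a witness for $p$. In the free algebra of $\K$ on $X$, let $\eta_i$ be the congruence generated by $\theta_i\cap X^2$. Then $\tup{a,b}\in p(\bar\eta)=q(\bar\eta)$, and a witness for $q$ assigns a term $t_v$ in the variables $X$ to each vertex $v$.

Now $\eta_i$ is the kernel of a substitution that collapses each class of $\theta_i\cap X^2$ to a single variable. So the requirements on this witness amount to finitely many linear identities in the $t_v$. As the graph is connected, they entail that each $t_v$ is idempotent. A solution in projections would be a witness for $\tup{a,b}\in q(\bar\theta)$ in $\A$, so the condition is nontrivial.
\end{proof}

Ol\v{s}\'ak \cite[Thm.~1.1]{Ols17} proved that a variety satisfying any nontrivial idempotent equational condition has an idempotent term $t$ with
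\[
t(x,y,y,y,x,x)\approx t(y,x,y,x,y,x)\approx t(y,y,x,x,x,y).
\]
This condition is nontrivial and has just one symbol. By Lemma~\ref{pw}, the case $m=1$ of Theorem~\ref{nostrong} already yields a finitary variety of logic in which every nontrivial congruence equation fails.

\section{Equivalence Formulas}

The number of equivalence formulas in Theorem~\ref{nostrong} grows with $m$, whereas two were enough in \cite{MR19}. We show here that this growth is unavoidable.

\begin{defn}
Let $W$ be the set of the twelve quadruples $\tup{a,a',b,b'}$ in $\{x,y\}^4$ for which $a\neq a'$ or $b\neq b'$. Let $\bar v_1,\dots,\bar v_4$ be the rows of a $4\times12$ matrix whose columns are the members of $W$. For $k\geq1$, the strong Maltsev condition $\Sigma_k$ has the symbols $d,f,g,\rho_1,\dots,\rho_k$ and the identities
\begin{gather*}
d(\bar v_1)\approx d(\bar v_2),\\
d(\bar v_3)\approx f(x,y,\rho_1(x,y),\dots,\rho_k(x,y)),\\
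d(\bar v_4)\approx g(x,y,\rho_1(x,y),\dots,\rho_k(x,y)),\\
f(x,y,\rho_1(z_1,z_1),\dots,\rho_k(z_k,z_k))\approx g(x,y,\rho_1(z_1,z_1),\dots,\rho_k(z_k,z_k)).
\end{gather*}
\end{defn}

Each $\Sigma_k$ is nontrivial. In a solution by projections, the last identity forces $f=g$. Then $d$ must select a column with $a=a'$ and $b=b'$, and $W$ has no such member.

We shall use the undirected case of Ol\v{s}\'ak's local loop lemma.

\begin{thm}[{\cite[Thm.~1.4]{Ols19}}]\label{loop}
Let $t$ be an idempotent $\nu$-ary operation on a set $A$. Let $G$ be a symmetric binary relation on $A$, compatible with $t$, such that the graph $\tup{A,G}$ is connected and not bipartite. Suppose that, for each $i\in\{1,\dots,\nu\}$, there exists $\bar a\in A^\nu$ with $\tup{a_i,t(\bar a)}\in G$. Then $\tup{a,a}\in G$ for some $a\in A$.
\end{thm}

The set $W$, and the passage below from a quaternary relation to a graph, come from Ol\v{s}\'ak's `double loop' arguments \cite{Ols17,Ols19}. Those arguments start from a Taylor term, which a variety of logic may lack. We replace the Taylor identities by a weaker requirement, (\ref{taylor}), in which a tolerance plays the role of equality.

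\begin{thm}\label{bounded}
Every variety of logic with at most $k$ equivalence formulas satisfies the nontrivial strong Maltsev condition $\Sigma_k$, regardless of the number of defining equations.
\end{thm}

\begin{proof}
Let $\K$ satisfy (\ref{logic}), where we may assume that $J=\{1,\dots,k\}$, and let $\F$ be the free algebra in $\K$ on $x,y$. Let $R$ be the subuniverse of $\F^2$ generated by $\tup{x,x}$, $\tup{y,y}$, the pairs
\[
\tup{\de_i(\rho_j(x,y)),\,\ep_i(\rho_j(x,y))}\qquad(i\in I,\ j\in J),
\]
and their converses. Since $R$ is reflexive and symmetric, its transitive closure $\theta$ is a congruence. Applying (\ref{logic}) to $\F/\theta$, we get $\tup{x,y}\in\theta$. So there are binary terms $x=w_0,w_1,\dots,w_N=y$ with $\tup{w_{l-1},w_l}\in R$ for $1\leq l\leq N$. By (\ref{logic}) again, $R$ lies in the kernel of the endomorphism that sends both $x$ and $y$ to $x$. Hence each $w_l$ is idempotent.

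Let $t$ be the term given by a full binary tree with $w_l$ at every node of depth $l$ ($0\leq l\leq N$), and with distinct variables at its $\nu=2^{N+1}$ leaves. Then $t$ is idempotent. Let $\bar b^{\,l}\in\{x,y\}^\nu$ assign $x$ or $y$ to a leaf according as the path to that leaf turns left or right at depth $l$. By idempotence, $t(\bar b^{\,l})=w_l$. Thus, $t$ sends consecutive members of the sequence
\[
\tup{x,\dots,x},\ \bar b^{\,0},\ \dots,\ \bar b^{\,N},\ \tup{y,\dots,y}
\]
to $R$-related elements. Each co-ordinate changes from $x$ to $y$ at some step of this sequence. So, for each $i\in\{1,\dots,\nu\}$, there are $\bar b,\bar b'\in\{x,y\}^\nu$ with
\begin{equation}\label{taylor}
b_i=x,\quad b_i'=y\quad\text{and}\quad\tup{t(\bar b),t(\bar b')}\in R.
\end{equation}

Let $A\subseteq F$ and $Q\subseteq A^4$ be the closures of $\{x,y\}$ and of $W$ under $t$, and define
\[
G=\{\tup{a,a'}:\tup{a,a',b,b'}\in Q\text{ for some }\tup{b,b'}\in R\}.
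\]
Then $G$ is compatible with $t$. It is symmetric, because $W$ is invariant under the interchange of the first two co-ordinates. Moreover,
\begin{equation}\label{edge}
\tup{t(\bar a),t(\bar a')}\in G\ \text{ if }\bar a,\bar a'\in\{x,y\}^\nu\text{ agree in at most one place.}
\end{equation}
Indeed, suppose that $a_l\neq a_l'$ for all $l\neq i$, and choose $\bar b,\bar b'$ as in (\ref{taylor}). Then $\tup{a_l,a_l',b_l,b_l'}\in W$ for every $l$, and applying $t$ gives (\ref{edge}).

We verify the remaining hypotheses of Theorem~\ref{loop}. By (\ref{edge}), $y=t(y,\dots,y)$ is adjacent to $t(x,\dots,x,y,x,\dots,x)$, wherever the single $y$ is placed. This is the last hypothesis. Next, for $0\leq l\leq\nu$, let $e_l$ be the value of $t$ at $l$ copies of $y$ followed by $\nu-l$ copies of $x$, and let $e_l'$ be its value at the complementary tuple. By (\ref{edge}), $e_l'$ is adjacent to both $e_{l-1}$ and $e_l$ when $l\geq1$. This gives a walk of even length from $e_0=x$ to $e_\nu=y$. But $x$ and $y$ are also adjacent, so the component $H$ of $x$ is not bipartite. Consequently, any finitely many vertices of $H$ can be reached from $x$ by walks of a common length. Applying $t$ to such walks, we see that $H$ is closed under $t$. As $x,y\in H$, it follows that $H=A$.

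By Theorem~\ref{loop}, $Q$ contains some $\tup{a,a,b,b'}$ with $\tup{b,b'}\in R$. So there is a $12$-ary term $d$ such that, in $\F$,
\[
d(\bar v_1)=a=d(\bar v_2),\quad d(\bar v_3)=b\quad\text{and}\quad d(\bar v_4)=b'.
\]
The pair $\tup{b,b'}$ is got by applying a term $h$ to finitely many generators of $R$. Let $\bar\de(\bar z)$ and $\bar\ep(\bar z)$ list the terms $\de_i(z_j)$ and $\ep_i(z_j)$, respectively, for the indices $\tup{i,j}$ that are involved. With the arguments of $h$ suitably arranged, the terms
\[
f(x,y,\bar z)=h(x,y,\bar\de(\bar z),\bar\ep(\bar z))\quad\text{and}\quad g(x,y,\bar z)=h(x,y,\bar\ep(\bar z),\bar\de(\bar z))
\]
take the values $b$ and $b'$ when each $z_j$ is replaced by $\rho_j(x,y)$. This establishes the first three identities of $\Sigma_k$. The fourth holds because $\K$ satisfies $\de_i(\rho_j(z,z))\approx\ep_i(\rho_j(z,z))$ for all $i$ and $j$.
\end{proof}

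In particular, the linear growth in Theorem~\ref{nostrong} is of the right order:

\begin{cor}
Let $\mu(k)$ be the least number of operation symbols in a nontrivial strong Maltsev condition satisfied by all finitary varieties of logic with at most $k$ equivalence formulas. Then $k/4-1<\mu(k)\leq k+3$.
\end{cor}

\begin{proof}
Theorem~\ref{bounded} gives the upper bound, and Theorem~\ref{nostrong} shows that $4\mu(k)+4>k$.
\end{proof}

A variety of logic whose congruence lattices obey no nontrivial lattice equation was found by Blok and Raftery \cite{BR01}, who later noted that it satisfies no nontrivial idempotent Maltsev condition \cite[Sec.~10.1]{BR08}. Those results, and the extension to $\land,\lor,\circ$ in \cite{MR19}, are the closest predecessors of Theorem~\ref{nostrong} that we know. In view of Lemma~\ref{pw}, all of them follow from the failure of Ol\v{s}\'ak's single condition. For non-idempotent conditions no such reduction is available, as Taylor \cite{Tay88} showed that there is no weakest nontrivial one. Theorem~\ref{nostrong} recovers that fact, with finitely generated varieties of logic as the witnesses. We do not know whether the first assertion of Theorem~\ref{main} holds for all varieties $\K$. Without linearity or regularity, we have proved only Theorem~\ref{all}.

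\end{document}
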